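# The exceptional set for cyclicity under rank-one perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abakumov, Liaw and Poltoratski proved that a fixed nonzero vector is cyclic for Lebesgue-almost every member of a cyclic family of rank-one perturbations. We determine exactly which sets of parameters can be exceptional: they are the countable unions of Beurling–Carleson sets. We also prove a dimension-free entropy estimate whose leading constant is optimal.

## 1. Introduction

Let $A$ be a self-adjoint operator on a separable Hilbert space $\mathcal H$ with cyclic vector $\varphi$, and put
$$A_\alpha=A+\alpha(\cdot,\varphi)\varphi,\qquad \alpha\in\mathbb R .$$
We allow unbounded $A$ and form-bounded perturbations, $\varphi\in\mathcal H_{-1}(A)$. For a unitary $U$ with cyclic unit vector $\varphi$, put
$$U_\gamma=U+(\gamma-1)(\cdot,U^*\varphi)\varphi,\qquad\gamma\in\mathbb T .$$
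A vector is *cyclic* if the smallest reducing subspace containing it is $\mathcal H$. For $0\ne f\in\mathcal H$, the *exceptional set* $E(f)$ is the set of parameters for which $f$ is not cyclic.

### Previous results

The main theorem of Abakumov, Liaw and Poltoratski [1, Theorem 3.1] states that $f$ is cyclic

1. for the absolutely continuous part of $A_\alpha$, for all but countably many $\alpha$;
2. for the singular part of $A_\alpha$, for Lebesgue-a.e. $\alpha$.

Thus $E(f)$ has measure zero. They also show that it can be uncountable, and that it has at most one point for certain special vectors. Earlier cyclicity results for random operators are due to Simon [9] and Jakšić–Last [5].

To my knowledge, measure zero has remained the best general bound for $E(f)$. The later work of Liaw–Treil–Volberg [7] and Liaw–Saksman–Treil [6] on exceptional parameters concerns a different property, mutual singularity of spectral measures.

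### New results

For a compact set $K$ in $\mathbb R$ or $\mathbb T$, let $K_t$ be its open $t$-neighbourhood. Lengths and distances on $\mathbb T$ are normalized so that Lebesgue measure $m$ has mass one. The set $K$ is a *Beurling–Carleson (BC) set* if
$$\operatorname{Ent}(K):=\int_0^1|K_t|\,\frac{dt}{t}<\infty .$$
Equivalently, $|K|=0$ and $\sum|I|\log(1/|I|)<\infty$, the sum being over the bounded complementary intervals. Let $N(K,t)$ be the least size of a $t$-net in $K$. Since $|K_t|\asymp tN(K,t)$, another equivalent condition is
$$\int_0^1N(K,t)\,dt<\infty. \tag{1}$$
In particular, closed subsets and Lipschitz images of BC sets are BC sets.

**Theorem A.**

(i) *For every family $A_\alpha$ or $U_\gamma$ as above and every $f\neq0$, the set $E(f)$ is a countable union of BC sets.*

(ii) *Conversely, every countable union of BC sets in $\mathbb R$ (respectively $\mathbb T$) equals $E(f)$ for some self-adjoint (respectively unitary) family and some $f\ne0$. In the self-adjoint case one can take $A$ bounded and every $A_\alpha$ pure point.*

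So "Lebesgue-a.e." in statement 2 can be replaced by "outside a countable union of BC sets", and no further general improvement is possible.

Part (i) has a quantitative form. Let $d(\gamma)$ be the squared distance from $\varphi$ to the reducing subspace of $U_\gamma$ generated by $f$. Put $E_\delta=\{\gamma:d(\gamma)\ge\delta\}$, so that $E(f)=\bigcup_nE_{1/n}$.

**Theorem B.** *For $f\ne0$ and $\delta>0$, the set $E_\delta$ is a BC set. If $(f,\varphi)\neq0$, then for $0<\varepsilon\le1$*
$$\delta\operatorname{Ent}(E_\delta)\le(2+\varepsilon)\log\frac{\|f\|}{|(f,\varphi)|}+\frac C\varepsilon ,$$
*where $C$ is absolute. No such estimate holds with a constant smaller than $2$ in front of the logarithm.*

Section 6 gives consequences for Baire category, Hausdorff measures, and random operators with singular distributions.

The main tool is the following identity. Let $\sigma_\gamma$ be the spectral measure of $(U_\gamma,\varphi)$. Let $f_\gamma\in L^2(\sigma_\gamma)$ be the image of $f$ under the spectral representation sending $\varphi$ to $1$. Then
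$$d(\gamma)=\sigma_\gamma\{f_\gamma=0\}.$$

**Theorem C.** *There are a positive measure $\rho$ on $\mathbb D$ of mass $\|f\|^2-|(f,\varphi)|^2$ and Borel functions $a,b,\kappa$ on $\mathbb D$ with $|\kappa|\le1$, all independent of $\gamma$, such that*
$$\int\psi(f_\gamma)\,d\sigma_\gamma=\psi\big((f,\varphi)\big)+\int_{\mathbb D}\Big[\psi_{w\bar w}(a+\gamma b)+\operatorname{Re}\big(\gamma\kappa\,\psi_{ww}(a+\gamma b)\big)\Big]d\rho$$
*for every $\gamma\in\mathbb T$ and every real $\psi\in C_c^2(\mathbb C)$.*

The proof is a Green's formula computation of Hardy–Stein type for a ratio of harmonic functions (compare [3]). The new point is that $\rho$ does not depend on $\gamma$. This gives a variation bound in $\gamma$ for every spectral type.

Countable unions of BC sets have appeared before in the *spectral* variable. Makarov [8] showed that they are the unimodular point spectra of trace-class perturbations of unitary operators; see also Bergman [2] on angular derivatives. Those results concern eigenvalues. Theorem A concerns the coupling constant and includes singular continuous spectrum. Our proofs do not use [2] or [8].

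## 2. Proof of Theorem C

Write $P(z,\xi)=(1-|z|^2)/|\xi-z|^2$, and let $P[\cdot]$ denote the Poisson integral.

**Lemma 1.** *Let $\sigma$ be a probability measure on $\mathbb T$ and $g\in L^2(\sigma)$. Put $p=P[\sigma]$ and $M=P[g\sigma]/p$. Then $\int (p|M|^2)(r\zeta)\,dm(\zeta)\le\|g\|^2$ for $r<1$. If $\psi$ is Lipschitz on $\mathbb C$, or $\psi(w)=|w|^2$, then*
$$\lim_{r\uparrow1}\int p(r\zeta)\,\psi(M(r\zeta))\,dm(\zeta)=\int\psi(g)\,d\sigma .$$

*Proof.* The probability measure $\Lambda_r=P(r\zeta,\xi)\,dm(\zeta)\,d\sigma(\xi)$ has marginals $p(r\zeta)\,dm(\zeta)$ and $\sigma$. In $L^2(\Lambda_r)$, the function $M(r\zeta)$ is the orthogonal projection of $g(\xi)$ onto the functions of $\zeta$. This gives the first claim. It also gives, for every $q\in C(\mathbb T)$,
$$\|g(\xi)-M(r\zeta)\|_{L^2(\Lambda_r)}\le\|g-q\|_{L^2(\sigma)}+\|q(\xi)-q(\zeta)\|_{L^2(\Lambda_r)} .$$
The last term tends to $0$ as $r\uparrow 1$, and $C(\mathbb T)$ is dense in $L^2(\sigma)$. So the left side tends to $0$, which implies the second claim. ∎

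Put $p_\gamma=P[\sigma_\gamma]$ and $M_\gamma=P[f_\gamma\sigma_\gamma]/p_\gamma$. The next lemma is a two-sided version of the Aronszajn–Krein formula used in [1].

**Lemma 2.** *There are holomorphic functions $\theta,F,G$ and smooth functions $a,b$ on $\mathbb D$, independent of $\gamma$, such that $|\theta|<1$, $F(0)=(f,\varphi)$, and*
$$p_\gamma=\frac{1-|\theta|^2}{|\gamma-\theta|^2},\qquad M_\gamma=a+\gamma b,\qquad a+\theta b=F,\qquad \bar\theta a+b=\bar G. \tag{2}$$
*If $f\neq0$, then $F$ and $G$ do not both vanish identically.*

*Proof.* Let $\chi=U^*\varphi$ and $T=U-(\cdot,\chi)\varphi$. Then $T$ is a contraction, $T^*\varphi=0$, and $U_\gamma^*=T^*+\bar\gamma(\cdot,\varphi)\chi$. For $z\in\mathbb D$ put $R=(I-zT^*)^{-1}$ and $R_\gamma=(I-zU_\gamma^*)^{-1}$. Define
$$\theta=z(R\chi,\varphi),\qquad F=(Rf,\varphi),\qquad G=z(R\chi,f).$$
We have $R\varphi=\varphi$ and the resolvent identity $R_\gamma x=Rx+\bar\gamma z(R_\gamma x,\varphi)R\chi$. Therefore
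$$(R_\gamma\varphi,\varphi)=\frac1{1-\bar\gamma\theta},\qquad (R_\gamma f,\varphi)=\frac F{1-\bar\gamma\theta},\qquad (R_\gamma\varphi,f)=(\varphi,f)+\frac{\bar\gamma G}{1-\bar\gamma\theta}.$$
Since $P(z,U_\gamma)=R_\gamma+R_\gamma^*-I$, we obtain the formula for $p_\gamma$, which forces $|\theta|<1$. We also obtain
$$P[f_\gamma\sigma_\gamma]=\frac F{1-\bar\gamma\theta}+\frac{\gamma\bar G}{1-\gamma\bar\theta}.$$
Dividing by $p_\gamma$ gives (2) with
$$a=\frac{F-\theta\bar G}{1-|\theta|^2},\qquad b=\frac{\bar G-\bar\theta F}{1-|\theta|^2}.$$
If $F\equiv G\equiv0$, then $P[f_1\sigma_1]\equiv0$, so $f=0$. ∎

*Proof of Theorem C.* Apply $\bar\partial$ to the third identity in (2) and $\partial$ to the fourth. This gives $\bar\partial a=-\theta\,\bar\partial b$ and $\partial b=-\bar\theta\,\partial a$. Hence
$$\partial M_\gamma=(1-\gamma\bar\theta)\,\partial a,\qquad \bar\partial M_\gamma=(\gamma-\theta)\,\bar\partial b. \tag{3}$$

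Write $p=p_\gamma$ and $M=M_\gamma$. Both $p$ and $pM$ are harmonic, so $p\Delta M+2\nabla p\cdot\nabla M=0$. For real $\psi\in C^2$, the terms containing first derivatives of $\psi$ therefore cancel in the chain rule, and
$$\partial\bar\partial\big(p\,\psi(M)\big)=p\Big[\psi_{w\bar w}(M)\big(|\partial M|^2+|\bar\partial M|^2\big)+2\operatorname{Re}\big(\psi_{ww}(M)\,\partial M\,\bar\partial M\big)\Big].$$
Now $|1-\gamma\bar\theta|=|\gamma-\theta|$ and $(1-\gamma\bar\theta)(\gamma-\theta)=\gamma|\gamma-\theta|^2$. By (2) and (3),
$$\partial\bar\partial\big(p\,\psi(M)\big)=J\cdot\Big[\psi_{w\bar w}(M)+\operatorname{Re}\big(\gamma\kappa\,\psi_{ww}(M)\big)\Big], \tag{4}$$
where
$$J=(1-|\theta|^2)\big(|\partial a|^2+|\bar\partial b|^2\big),\qquad \kappa=\frac{2\,\partial a\,\bar\partial b}{|\partial a|^2+|\bar\partial b|^2},$$
with $\kappa=0$ where $J=0$. Neither function depends on $\gamma$, and $|\kappa|\le1$.

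Put $d\rho=\frac2\pi J\log\frac1{|z|}\,dx\,dy$. Apply Green's formula
$$\int v(r\zeta)\,dm(\zeta)=v(0)+\frac2\pi\int_{|z|<r}\partial\bar\partial v\,\log\frac r{|z|}\,dx\,dy$$
to $v=p\,\psi(M)$, noting that $p(0)=1$ and $M(0)=(f,\varphi)$. For $\psi=|w|^2$, Lemma 1 and monotone convergence give $\rho(\mathbb D)=\|f\|^2-|(f,\varphi)|^2$. For $\psi\in C_c^2$, the bracket in (4) is bounded, so Lemma 1 and dominated convergence give the theorem. ∎

## 3. Proof of Theorem B

We may assume $\|f\|=1$. The first step is a quantitative form of the measure-zero theorem of [1].

**Lemma 3.** *The quantity*
$$L=\iint\log^+\frac1{|f_\gamma|}\,d\sigma_\gamma\,dm(\gamma)$$
*is finite. If $(f,\varphi)\ne0$, then $L\le\frac12+\log\frac1{|(f,\varphi)|}$.*

*Proof.* For Lipschitz $\psi$, Lemma 1 shows that $\gamma\mapsto\int\psi(f_\gamma)\,d\sigma_\gamma$ is a pointwise limit of continuous functions. This gives all the measurability we need.

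For $0<c<1$, the function $\ell(w)=\log\max(|w|,c)$ is radial, Lipschitz and subharmonic. By (2), $p_\gamma(z)=P(\theta(z),\gamma)$. The subharmonic functions $w\mapsto\ell(a+wb)$ and $w\mapsto\ell(\bar wa+b)$ agree on $\mathbb T$. At $w=\theta$ they equal $\ell(F)$ and $\ell(G)$. So, for $H=F$ and for $H=G$,
$$\int p_\gamma(z)\,\ell(M_\gamma(z))\,dm(\gamma)\ge\log|H(z)|.$$

Integrate this over $|z|=r$ and let $r\uparrow1$. Since $\log c\le\ell(w)\le|w|^2/2$, Lemma 1 allows dominated convergence in $\gamma$. The circular means of $\log|H|$ are nondecreasing, so
$$\iint\ell(f_\gamma)\,d\sigma_\gamma\,dm(\gamma)\ge\int\log|H(\zeta/2)|\,dm(\zeta).$$
Also $\int\log^+|f_\gamma|\,d\sigma_\gamma\le\frac12$. Letting $c\downarrow0$, we get by monotone convergence
$$L\le\tfrac12-\int\log|H(\zeta/2)|\,dm(\zeta).$$
Choosing $H\not\equiv0$ shows that $L<\infty$. Choosing $H=F$ and using $F(0)=(f,\varphi)$ gives the bound. ∎

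Fix once and for all a smooth $\psi:\mathbb C\to[0,1]$, supported in $\mathbb D$, with $\psi(0)=1$. For $0<\eta<1$ put
$$\Phi_\eta(\gamma)=\int\psi(f_\gamma/\eta)\,d\sigma_\gamma .$$
Then
$$d(\gamma)\le\Phi_\eta(\gamma)\le\sigma_\gamma\{|f_\gamma|<\eta\}. \tag{5}$$
Write $\gamma=e^{2\pi is}$, and regard functions on $\mathbb T$ as periodic functions of $s$.

**Lemma 4.** *The function $\Phi_\eta$ is absolutely continuous, and $\int_0^1|\Phi_\eta'|\,ds\le C_0\eta^{-2}$ with $C_0$ absolute.*

*Proof.* By Theorem C, $\Phi_\eta(s)=\text{const}+\int H_z(s)\,d\rho(z)$, where
$$H_z(s)=\eta^{-2}\Big[\psi_{w\bar w}\Big(\frac{a+\gamma b}\eta\Big)+\operatorname{Re}\Big(\gamma\kappa\,\psi_{ww}\Big(\frac{a+\gamma b}\eta\Big)\Big)\Big]$$
and $a,b,\kappa$ are evaluated at $z$. Thus
$$|H_z'(s)|\le C\eta^{-2}+C\eta^{-3}|b|\,\mathbf 1_{\{|a+\gamma b|\le\eta\}} .$$
The number $2\pi|b|\,m\{\gamma:|a+\gamma b|\le\eta\}$ is the length of the part of a circle lying in a disc of radius $\eta$. This part lies on the boundary of a convex subset of the disc, so its length is at most $2\pi\eta$. Hence $\int_0^1|H_z'|\,ds\le C_0\eta^{-2}$, uniformly in $z$. Since $\rho(\mathbb D)\le1$, Fubini's theorem finishes the proof. ∎

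*Proof of Theorem B.* By (5), $d=\inf_\eta\Phi_\eta$. So $d$ is upper semicontinuous and $E_\delta$ is closed.

If $s$ is within distance $t$ of $E_\delta$, then (5) gives
$$\delta\le\Phi_\eta(s)+\int_{s-t}^{s+t}|\Phi_\eta'| .$$
Integrating in $s$ and using Lemma 4,
$$\delta\,|(E_\delta)_t|\le\int\Phi_\eta\,dm+2C_0\,t\,\eta^{-2}.$$
Take $t=\eta^{2+\varepsilon}$ and integrate against $dt/t=(2+\varepsilon)\,d\eta/\eta$. By (5), $\int_0^1\int\Phi_\eta\,dm\,\frac{d\eta}\eta\le L$. Therefore
$$\delta\operatorname{Ent}(E_\delta)\le(2+\varepsilon)\big(L+2C_0/\varepsilon\big).$$
Lemma 3 now gives both finiteness and the stated estimate.

For optimality we use Clark's model [4]. Let $\theta$ be a finite Blaschke product with $\theta(0)=0$. The space $K_\theta=H^2\ominus\theta H^2$ carries a family $U_\gamma$ with $\varphi=1$ and
$$\sigma_\gamma=\sum_{\theta(\zeta)=\gamma}|\theta'(\zeta)|^{-1}\delta_\zeta,$$
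for which $f_\gamma$ is the restriction of $f$ to $\{\theta=\gamma\}$. Fix $0<c<1$. For $N\ge1$ define $r\in(0,1)$ by $\frac{1-r}{1+r}=\frac cN$, and take
$$\theta(z)=z\,\frac{z^N+r}{1+rz^N},\qquad f(z)=\frac{1-z^N}{1+rz^N}\in K_\theta .$$
Then $(f,1)=1$ and $\|f\|^2=1+N/c$. If $\zeta^N=1$, then $f(\zeta)=0$, $\theta(\zeta)=\zeta$ and $|\theta'(\zeta)|=1+c$.

So for $\delta=1/(1+c)$ the set $E_\delta$ contains all $N$-th roots of unity, and
$$\delta\operatorname{Ent}(E_\delta)\ge\frac{\log N}{1+c}\sim\frac2{1+c}\log\|f\|\qquad(N\to\infty).$$
Since $c$ is arbitrarily small, the constant $2$ cannot be lowered. ∎

## 4. Proof of Theorem A(i)

The unitary case follows from Theorem B, since $E(f)=\bigcup_nE_{1/n}$.

In the self-adjoint case, realize $A$ as multiplication by $t$ on $L^2(\mu)$, with $\varphi=1$ and $\int(1+|t|)^{-1}d\mu<\infty$. Put $\varphi_z=(t-z)^{-1}$ and $S(z)=\int\varphi_z\,d\mu$. The standard resolvent formula [10] is
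$$(A_\alpha-z)^{-1}=(A-z)^{-1}-\frac{\alpha}{1+\alpha S(z)}(\cdot,\varphi_{\bar z})\varphi_z .$$

Fix $\lambda\in\mathbb C_+$. Let $U=(A-\lambda)(A-\bar\lambda)^{-1}$, and form $U_\gamma$ using the cyclic unit vector $\varphi_{\bar\lambda}/\|\varphi_{\bar\lambda}\|$. We have $U^*\varphi_{\bar\lambda}=\varphi_\lambda$ and $(\lambda-\bar\lambda)\|\varphi_\lambda\|^2=S(\lambda)-S(\bar\lambda)$. The resolvent formula at $z=\bar\lambda$ therefore gives
$$(A_\alpha-\lambda)(A_\alpha-\bar\lambda)^{-1}=U_{\gamma(\alpha)},\qquad\gamma(\alpha)=\frac{1+\alpha S(\lambda)}{1+\alpha\overline{S(\lambda)}}. \tag{6}$$

The operators $A_\alpha$ and $U_{\gamma(\alpha)}$ have the same cyclic vectors. The Möbius map $\gamma(\cdot)$ is a diffeomorphism of $\mathbb R$ onto $\mathbb T$ minus a point. It and its inverse are Lipschitz on compact sets, so both preserve countable unions of BC sets. ∎

## 5. Proof of Theorem A(ii)

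Let $E=\bigcup_{n\ge1}K_n\subset\mathbb R$, where each $K_n$ is a BC set. Let $X_{n,k}\subset K_n$ be a $2^{-k}$-net of least size. By (1), after inserting empty sets into the sequence $(K_n)$, we may assume
$$\sum_{k\ge0}2^{-k}\,\#X_{n,k}\le n .$$

We shall place distorted copies of the $K_n$ in a compact set $Z$, and construct a vector orthogonal to exactly those eigenvectors whose eigenvalues lie in $Z$. A fixed-point argument will choose the distortion so that the corresponding coupling constants are exactly the points of $E$.

### Step 1. The sets $Z_u$

Put
$$\nu_0=\delta_{101}+\sum_{n\ge1}2^{-n}\delta_{2^{-n}},\qquad h_0(z)=z+\int\frac{d\nu_0(t)}{t-z},\qquad I_n=(2^{-n-1},2^{-n}).$$
The atom at $101$ is needed only in Step 5. The function $h_0$ maps $I_n$ onto $\mathbb R$, and $h_0'\ge1+2^n$ on $I_n$.

Let $\mathcal U\subset C[0,1]$ be the compact convex set of $1$-Lipschitz functions with values in $[-101,101]$. For $u\in\mathcal U$, the map $h_0+u:I_n\to\mathbb R$ is an increasing bijection. Its inverse $\phi_n^u$ is $2^{-n}$-Lipschitz, and $|\phi_n^u-\phi_n^v|\le\|u-v\|_\infty$. Define
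$$Z_u=\{0\}\cup\bigcup_n\phi_n^u(K_n),\qquad D_u(z)=\operatorname{dist}(z,Z_u).$$
Then $Z_u\subset[0,1]$ is compact, $|Z_u|=0$, and $|D_u-D_v|\le\|u-v\|_\infty$.

Enumerate the following pairs as $(y_j,r_j)$, in an order independent of $u$:
$$(0,2^{-l})\quad(l\ge0),\qquad\qquad(\phi_n^u(\alpha),2^{-n-k})\quad(n\ge1,\ k\ge0,\ \alpha\in X_{n,k}).$$
Then $y_j\in Z_u$ and $\sum r_j\le2+\sum n2^{-n}=4$. Moreover,
$$\text{for all }x\in Z_u\text{ and }l\ge0\text{ there is }j\text{ with }r_j=2^{-l}\text{ and }|x-y_j|\le2^{-l}. \tag{7}$$
Indeed, if $x\in I_n$ and $l\ge n$, use the net $X_{n,l-n}$. Otherwise use $y_j=0$.

### Step 2. A Cauchy transform vanishing on $Z_u$

In this step we drop $u$ from the notation. On $\widehat{\mathbb C}\setminus Z$ define the Hermite–Biehler type product
$$\mathcal E(z)=\prod_j\Big(1+\frac{8ir_j}{z-y_j}\Big).$$
For $\operatorname{Im}z\ge0$, the $j$-th factor has modulus at least $\max(1,8r_j/|z-y_j|)$. By (7), each $l\ge0$ with $D(z)\le2^{-l}$ supplies a different factor of modulus at least $4$. There are at least $\log_2(1/D(z))$ such $l$. Hence $W=1/\mathcal E$, extended by $0$ on $Z$, is continuous in the closed upper half-plane and satisfies there
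$$|W|\le\min(1,D^2). \tag{8}$$

Put $\mathcal E^*(z)=\overline{\mathcal E(\bar z)}$ and
$$\mathcal C=\frac{\mathcal E+\mathcal E^*}2,\qquad Q=i\,\frac{\mathcal E-\mathcal E^*}{\mathcal E+\mathcal E^*},\qquad\text{so that}\qquad\frac1{\mathcal C}=W(1-iQ). \tag{9}$$
In $\mathbb C_+$ we have $|\mathcal E^*|<|\mathcal E|$. So $\mathcal C$ has only real zeros, and $\operatorname{Im}Q>0$ in $\mathbb C_+$. For $|z|\ge100$ we have $|\mathcal C-1|\le e^{32/99}-1<1$. Also $Q(\bar z)=\overline{Q(z)}$, and $Q(z)\sim-8(\sum r_j)/z$ at infinity. By the Herglotz representation,
$$Q(z)=\int\frac{d\tau(t)}{t-z},\qquad\tau\ge0,\qquad\tau(\mathbb R)\le32,\qquad\operatorname{supp}\tau\subset[-100,100].$$
Since $\mathcal E\neq0$ on $\mathbb R\setminus Z$, the poles of $Q$ off $Z$ are exactly the zeros of $\mathcal C$. Thus $\operatorname{supp}\tau\setminus Z$ consists of these isolated zeros, and each is an atom of $\tau$.

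We claim that
$$\frac1{\mathcal C(z)}=1-\int\frac{iW(t)\,d\tau(t)}{t-z},\qquad z\notin Z\cup\operatorname{supp}\tau. \tag{10}$$
Define $W_N,\mathcal C_N,Q_N,\tau_N$ in the same way from the first $N$ factors. The rational function $1/\mathcal C_N=W_N(1-iQ_N)$ equals $1$ at infinity and has only real poles, while $W_N$ has no real poles. So (10) for the partial product is its partial fraction expansion.

Now let $N\to\infty$. We have $\tau_N\to\tau$ weakly, since $Q_N\to Q$ in $\mathbb C_+$ and the masses and supports are uniformly bounded. Also $W_N\to W$ locally uniformly on $\mathbb R\setminus Z$. By (7), $|W_N|$ decreases to $0$ on $Z$, so Dini's theorem gives $|W_N|\to|W|$ uniformly on $[-100,100]$. Since $W$ is continuous and vanishes on $Z$, it follows that $W_N\to W$ uniformly on that interval. This proves (10) in $\mathbb C_+$, and analytic continuation gives the rest.

For $x\in Z$ and $y>0$, (8) and (9) give $|1/\mathcal C(x+iy)|\le y^2(1+32/y)$, which tends to $0$ with $y$. Since $|W(t)|\le|t-x|^2$, dominated convergence in (10) yields
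$$1-\int\frac{iW(t)\,d\tau(t)}{t-x}=0,\qquad x\in Z. \tag{11}$$
The integrand is understood to be $0$ on $Z$.

### Step 3. The fixed point

For $s\in\mathbb R$ and $D\ge0$ let $\Omega(s,D)=\min(|s|,D)^2/s$, with $\Omega(0,D)=0$. This function is $1$-Lipschitz in $s$ and $2$-Lipschitz in $D$, and $|\Omega(s,D)|\le|s|$. Therefore
$$(\Psi u)(x)=\frac1{32}\int\Omega\big(t-x,D_u(t)\big)\,d\tau_u(t)$$
defines a map $\Psi:\mathcal U\to\mathcal U$.

This map is continuous. If $u_k\to u$ uniformly, then $D_{u_k}\to D_u$ uniformly and $Q_{u_k}\to Q_u$ in $\mathbb C_+$. Hence $\tau_{u_k}\to\tau_u$ weakly. So $\Psi u_k\to\Psi u$ pointwise, and uniformly by equicontinuity.

By Schauder's theorem, $\Psi$ has a fixed point $u$. Fix it, and put
$$\nu=\nu_0+\tfrac1{32}D^2\tau,\qquad h(z)=z+\int\frac{d\nu(t)}{t-z}.$$
For $x\in Z$ we have $D(t)\le|t-x|$. Together with $\Psi u=u$, this gives
$$\int\frac{d\nu(t)}{(t-x)^2}<\infty\quad\text{and}\quad h(x)=h_0(x)+u(x)\qquad(x\in Z\setminus\{0\}). \tag{12}$$
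In particular, $h$ maps $Z\cap I_n$ bijectively onto $K_n$.

### Step 4. The operator and the vector

On $\mathcal H=\mathbb C\oplus L^2(\nu)$ define
$$A(c,q)=\Big(\int q\,d\nu,\ c+tq(t)\Big),\qquad\varphi=(1,0).$$
The operator $A$ is bounded and self-adjoint. The vector $\varphi$ is cyclic because polynomials are dense in $L^2(\nu)$. Solving the resolvent equation gives
$$(A_\alpha-z)^{-1}\varphi=\frac1{\alpha-h(z)}\Big(1,\frac1{z-t}\Big). \tag{13}$$
So the spectral measure $\mu_\alpha$ of $(A_\alpha,\varphi)$ has Stieltjes transform $1/(\alpha-h)$.

*Every $A_\alpha$ is pure point.* The function $h$ is meromorphic off $Z$, so $\mu_\alpha$ is atomic off $Z$. Since $|Z|=0$, the restriction $\mu_\alpha|_Z$ is singular. It is therefore carried by points $x$ at which the Stieltjes transform tends to infinity, that is, $h(x+iy)\to\alpha$ as $y\downarrow0$. By (12), $h(x+iy)\to h(x)$ on $Z\cap I_n$. So each $Z\cap I_n$ contains at most one such point, and $\mu_\alpha$ is carried by a countable set.

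*Eigenvectors.* The equation $A_\alpha(c,q)=x(c,q)$ reads
$$c+(t-x)q=0,\qquad(\alpha-x)c+\int q\,d\nu=0 .$$
If $c=0$, then $q$ is supported at $x$ and has integral zero, so $q=0$. Thus $x$ is an eigenvalue exactly when $\int(t-x)^{-2}d\nu<\infty$ (so in particular $\nu\{x\}=0$) and $h(x)=\alpha$. The eigenvector is then $e_x=(1,(x-t)^{-1})$. The point $0$ is never an eigenvalue, because $\int t^{-2}d\nu_0=\infty$.

*The vector.* By (8), there is a function $g$ with $|g|\le32$ and $g\,d\nu=iW\,d\tau$. Let $f=(1,g)$. For every eigenvector $e_x$,
$$(f,e_x)=1-\int\frac{iW(t)\,d\tau(t)}{t-x}.$$
If $x\in Z$, this is zero by (11). If $x\notin Z$, then $\nu\{x\}=0$ forces $x\notin\operatorname{supp}\tau$, and (10) gives $(f,e_x)=1/\mathcal C(x)\ne0$.

Since $A_\alpha$ has simple pure point spectrum, $f$ is non-cyclic exactly when it is orthogonal to an eigenvector. Therefore
$$E(f)=h(Z\setminus\{0\})=\bigcup_nK_n=E .$$

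### Step 5. The unitary case

Let $E\subset\mathbb T$ be a countable union of BC sets. If $E$ is empty, take $f=\varphi$ in any family. Otherwise, since $(U_\beta)_\gamma=U_{\beta\gamma}$, we may rotate $E$ and assume $-1\in E$.

Let $\Gamma(\alpha)=\frac{1000+i\alpha}{1000-i\alpha}$, and apply Steps 1–4 to $\Gamma^{-1}(E\setminus\{-1\})$. We have $\nu(\mathbb R)\le2+100^2$, so $|h(z)-z|<100$ on the circle $|z-1000i|=100$. By Rouché's theorem, $h(\lambda)=1000i$ for some $\lambda\in\mathbb C_+$.

For this $\lambda$ we have $S(\lambda)=-1/h(\lambda)=i/1000$, so (6) holds with $\gamma(\alpha)=\Gamma(\alpha)$. The exceptional set of $f$ for the resulting unitary family thus agrees with $E$ away from $-1$.

It remains to check that $-1$ is exceptional. The vector $v=(0,\mathbf 1_{\{101\}})$ is orthogonal to $f$ and satisfies $(A_\alpha-101)v=\varphi$. By (13),
$$(A_\alpha-\bar\lambda)^{-1}v=\frac{v-(A_\alpha-\bar\lambda)^{-1}\varphi}{101-\bar\lambda}\longrightarrow\frac v{101-\bar\lambda}\qquad(\alpha\to\infty).$$
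So $v$ is an eigenvector of $U_{-1}=\lim_{\alpha\to\infty}U_{\Gamma(\alpha)}$, and $f$ is not cyclic for $U_{-1}$. ∎

## 6. Consequences

**Corollary 5.** *The following hold in both the self-adjoint and the unitary setting.*

(a) *Every nonzero vector is cyclic for a dense $G_\delta$ set of parameters.*

(b) *The set $E(f)$ has zero Hausdorff $\omega$-measure for every gauge function $\omega$ with $\int_0dt/\omega(t)=\infty$, for example $\omega(t)=t\log(1/t)$.*

(c) *A Borel measure on the parameter space vanishes on the exceptional sets of all families and all nonzero vectors if and only if it vanishes on every BC set.*

(d) *The set $E(f)$ can have Hausdorff dimension $1$ in every interval.*

*Proof.* BC sets are closed and nowhere dense, so (a) follows from Theorem A(i).

For (b), let $K$ be a BC set. If $N(K,t)\,\omega(2t)\ge c>0$ for all small $t$, then (1) gives $\int_0dt/\omega(t)<\infty$. Hence $\liminf_{t\to0}N(K,t)\,\omega(2t)=0$, and $K$ has zero $\omega$-measure.

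Part (c) is immediate from Theorem A.

For (d), self-similar Cantor sets of dimension $1-1/n$ satisfy (1). Place a copy of each in every rational interval and apply Theorem A(ii). ∎

Theorem A(i) is strictly stronger than "null and meagre". Consider the symmetric Cantor set whose $n$-th generation consists of $2^n$ intervals of length $2^{-n}/(n+1)$. It is compact and Lebesgue-null. Its natural probability measure gives each interval of length $t\le1$ mass at most $Ct\log(e/t)$. By (b), this singular measure vanishes on every $E(f)$. So the Cantor set is contained in no exceptional set.

The application to Anderson-type Hamiltonians in [1] assumes absolutely continuous distributions. That hypothesis can now be weakened.

**Corollary 6.** *Let $H=H'+\xi(\cdot,\varphi)\varphi$, where $H'$ is a random self-adjoint operator with measurable resolvent and $\xi$ is a real random variable independent of $H'$. Suppose that $\varphi\in\mathcal H$ is almost surely cyclic for $H$, and that the law of $\xi$ vanishes on BC sets. Then every fixed nonzero vector is almost surely cyclic for $H$. The condition on the law cannot be weakened.*

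*Proof.* Cyclicity of $\varphi$ does not depend on $\xi$. Cyclicity of a fixed vector is a measurable event, since it is a density condition on countably many measurable vectors. Condition on $H'$, and apply Theorem A(i) and Fubini's theorem. The last statement follows from Theorem A(ii) with $H'$ deterministic. ∎
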